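\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title{Free subgroups of finitely presented Golod--Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an open question whether every finitely presented
Golod--Shafarevich group contains a non-abelian free subgroup. We
give a positive answer under a stronger form of the
Golod--Shafarevich inequality. Let $G$ have $d$ generators and a
finite set $R$ of relators, and let $|r|$ and $\nu(r)$ be the length
and the Magnus degree of $r$. If
$$
1-d\tau+2\sum_{r\in R}(|r|+1)\,\tau^{\lceil\nu(r)/2\rceil}<0
$$
for some $0<\tau<1$, then two commutators in the generators generate
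a free subgroup of $G$, and $G$ has a linear quotient which is not
virtually solvable. The analogous inequality produces free
subalgebras in Lie and associative algebras over any field. It
follows that a $d$-generator presentation of a group without free
subgroups which agrees with the free group modulo the $N$th term of
the lower central series has length exponential in $N$. If such a
presentation has length at most $\exp(cN/\log N)$, then the group it
defines is even large.

The proofs cut words into blocks of equal length and place one half
of every relation inside a block.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\Phi$ and an integer $d\ge2$. Let
$T=\Phi\langle x_1,\dots,x_d\rangle$ be the free associative algebra,
$T_n$ its component of degree $n$, and $\widehat T=\prod_nT_n$ the
algebra of power series. For a quotient $A$ of $T$ we write
$A^{\sim}$, as in \cite{BM}, for the Lie algebra generated in $A$ by
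$x_1,\dots,x_d$. Free subalgebras and free subgroups always have at
least two free generators.

For a non-zero series $f=\sum f_n$, $f_n\in T_n$, let $\nu(f)$ be the
least $n$ with $f_n\ne0$. A set $R$ of relations without constant
terms satisfies the {\it Golod--Shafarevich inequality} \cite{GS} if
\begin{equation}\label{GS}
1-d\tau+\sum_{f\in R}\tau^{\nu(f)}<0\qquad\text{for some }0<\tau<1.
\end{equation}
This forces exponential growth. It does not force free subalgebras,
since Golod's nil algebras satisfy \eqref{GS} with $R$ infinite.

We need one more invariant of a relation, which is standard in the
theory of rational series \cite{BR}. The {\it rank} $\rk f$ is the
least $\rho$ for which there are a row $\alpha\in\Phi^\rho$, a column
$\beta\in\Phi^\rho$ and a $\rho\times\rho$ matrix $M$ with entries in
$T_1$ such that
\begin{equation}\label{rep}
f_n=\alpha M^n\beta\qquad\text{for all }n\ge0.
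\end{equation}
A word of length $n$ has rank at most $n+1$, and rank is subadditive,
so every polynomial has finite rank. Our result for algebras reads as
follows.

\begin{theorem}\label{lie}
Let $A$ be the quotient of $T$ by a finite set $R$ of non-zero
polynomials without constant terms. Suppose that
\begin{equation}\label{half}
1-d\tau+2\sum_{f\in R}\rk(f)\,\tau^{\lceil\nu(f)/2\rceil}<0
\qquad\text{for some }0<\tau<1.
\end{equation}
Then there are two commutators in $x_1,\dots,x_d$ which freely
generate a free associative subalgebra of $A$ and a free Lie
subalgebra of $A^\sim$. In particular, if $R$ consists of Lie
polynomials, then the Lie algebra with relations $R$ contains a free
subalgebra.
\end{theorem}

For relations of a single degree the ranks need not be controlled.

\begin{theorem}\label{third}
The conclusions of Theorem \ref{lie} hold for every set $R\subset T_N$
with $|R|<d^{\lfloor N/3\rfloor}/(N+5)$.
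\end{theorem}

Belov and Mikhailov \cite{BM} found free subalgebras in $A^\sim$ when
$A$ is a monomial algebra of exponential growth defined by a finite
automaton. For general relations the closest earlier result is due to
Smoktunowicz \cite[Theorem 0.1]{S}, building on \cite{LS,SB}. It
gives free associative subalgebras for $d=2$, algebraically closed
$\Phi$, and finitely many homogeneous relations. Their degrees must
be sparse and avoid a neighbourhood of every power of two, and fewer
than $2^{N/8}$ relations are allowed in degree $N$. That theorem
makes no assumption on ranks, so it is not a special case of Theorem
\ref{lie}. On the other hand, Theorem \ref{lie} puts no restriction
on which degrees occur. This is what makes groups accessible, because
the expansion of a group relator will in general have a component in
every large degree.

Let $F$ be the free group on $y_1,\dots,y_d$ and let
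$\mu\colon F\to\widehat T^\times$, $y_i\mapsto1+x_i$, be the Magnus
embedding. For $1\ne r\in F$, let $|r|$ be the length of $r$ and put
$\nu(r)=\nu(\mu(r)-1)$. If $r$ lies in the $N$th term $\gamma_N(F)$
of the lower central series, then $\nu(r)\ge N$. For
$\Phi=\mathbb F_p$, the number $\nu(r)$ is the degree of $r$ in the
Zassenhaus filtration, and a group whose relators satisfy \eqref{GS}
is a {\it Golod--Shafarevich group}.

Such groups are non-amenable \cite{E1}, and their pro-$p$ completions
contain free pro-$p$ subgroups \cite{Z}. The groups themselves may be
periodic. Whether a {\it finitely presented} Golod--Shafarevich group
must contain a free subgroup is an open question; see the survey
\cite{E2}. Finite presentability by itself does not exclude infinite
periodic groups \cite{O}. Positive answers are known for
presentations of deficiency, or $p$-deficiency, greater than one
\cite{BP,BT}. These have fewer than $d$ relators which are not proper
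powers. The next theorem is our main result. It allows exponentially
many relators, of exponential length and of arbitrary form.

\begin{theorem}\label{group}
Let $G=\langle y_1,\dots,y_d\mid R\rangle$, where $R$ is a finite set
of non-trivial words. Suppose that, for some field $\Phi$,
\begin{equation}\label{halfgroup}
1-d\tau+2\sum_{r\in R}(|r|+1)\,\tau^{\lceil\nu(r)/2\rceil}<0
\qquad\text{for some }0<\tau<1.
\end{equation}
Then:

{\rm a)} two iterated commutators in $y_1,\dots,y_d$ freely generate
a free subgroup of $G$;

{\rm b)} $G$ has a finite-dimensional representation, over a field of
the same characteristic as $\Phi$, whose image contains a free
subgroup.
\end{theorem}

The set $R$ has to be finite. Indeed, list the non-trivial elements
of $F$ as $w_1,w_2,\dots$ and take the relators $w_i^{p^{n_i}}$ with
$n_i$ growing fast. They satisfy \eqref{halfgroup} over $\mathbb F_p$
and define a periodic group.

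\begin{cor}\label{long}
Let $N\ge3$, $m=\lceil N/2\rceil$, and let $R\subset\gamma_N(F)$ be
finite. If $\langle y_1,\dots,y_d\mid R\rangle$ has no free subgroups
(for instance, if it is amenable or periodic, or satisfies a law),
then
$$
\sum_{r\in R}(|r|+1)>\frac{d^m}{2em}.
$$
\end{cor}

No bound better than exponential is possible, since $F/\gamma_N(F)$
has a presentation of length at most $2(2d)^N$. For somewhat shorter
presentations more can be said. A group is {\it large} if a subgroup
of finite index maps onto a non-abelian free group.

\begin{theorem}\label{large}
For every prime $p$ there is $c>0$ with the following property. If
$N\ge2$, if $\nu(r)\ge N$ over $\mathbb F_p$ for all $r\in R$, and if
$\sum_{r\in R}|r|\le\exp(cN/\log N)$, then
$\langle y_1,\dots,y_d\mid R\rangle$ is large.
\end{theorem}

\noindent{\bf Remark.} We do not settle the question for all finitely
presented Golod--Shafarevich groups. Compared with \eqref{GS},
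inequality \eqref{halfgroup} halves the degrees and weights each
relator by its length.
\medskip

Several ingredients are borrowed. Imposing relations through
subspaces attached to aligned blocks goes back to Lenagan and
Smoktunowicz \cite{LS}, and is the method of \cite{SB,S}. The passage
from a pair of regular words to a free Lie algebra, and then to a
free group, follows \cite{BM}. Theorem \ref{large} uses Lackenby's
idea of disjoint cocycles modulo $p$ in a finite cover \cite{L}. The
main new step is the Main Lemma of Section \ref{words}, which treats
all components of a series at once with blocks of a single length.

\section{Regular words and Lie brackets}

Words of equal length in $x_1,\dots,x_d$ are compared
lexicographically. The {\it leading word} of a non-zero homogeneous
polynomial is the greatest word occurring in it. The leading word of
a product is the product of the leading words.

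A word $u$ is {\it regular} if $u=u_1u_2$ with $u_1,u_2$ non-empty
implies $u\succ u_2u_1$. A word which is not a proper power has
pairwise distinct cyclic shifts, and the greatest of them is regular.
By a classical theorem of Lyndon and Shirshov, brackets can be placed
on a regular word $u$ so that the resulting Lie element $[u]\in T$
has leading word $u$, with coefficient $1$ (see \cite[Chapter 5]{R},
where the order is reversed).

The following statement is a variant of the Main Lemma of \cite{BM}.
In our situation it can be proved by counting.

\begin{lemma}\label{regular}
Let $a\ne b$ be words of the same length $P$. Then there are regular
words $u\ne v$ of the same length such that every product of $u$'s
and $v$'s is a subword of a product of $a$'s and $b$'s.
\end{lemma}

\begin{proof}
Consider the $2^n$ products of $n$ factors from $\{a,b\}$. A proper
power among them is determined by the length of its period and by its
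first $\lceil n/2\rceil$ factors. So there are at most
$nP2^{\lceil n/2\rceil}$ proper powers, and for large $n$ more than
$2nP$ of the products are not proper powers.

Write each of the latter as $z_1z_2$, with $z_2$ non-empty and
$z_2z_1$ regular. Record the number $|z_1|$ and the factor
$c\in\{a,b\}$ which contains the first letter of $z_2$. There are at
most $2nP$ records, so two different products have the same one.
Their regular shifts have the form
$$
u=c''w_1c',\qquad v=c''w_2c',
$$
where $c=c'c''$ and $w_1\ne w_2$ are products of $a$'s and $b$'s.
Multiplying any product of $u$'s and $v$'s by $c'$ on the left and
by $c''$ on the right gives a product of $a$'s and $b$'s.
\end{proof}

\section{Words in finitely presented algebras}\label{words}

\subsection{Block systems}
For $P\ge1$, the subalgebra $T^{(P)}=\bigoplus_kT_{kP}$ is the tensor
algebra of $T_P$. A word of length $kP$ is divided into $k$
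consecutive {\it blocks} of length $P$. A subspace $J\subset T_P$
defines a homomorphism
$$
\pi\colon T^{(P)}\to\bigoplus_{k\ge0}(T_P/J)^{\otimes k},
$$
which reduces each block modulo $J$. We call $(P,J)$ a {\it block
system} for a homogeneous ideal $I$ of $T$ if
$$
\dim T_P/J\ge2\qquad\text{and}\qquad\pi(I\cap T^{(P)})=0.
$$

\begin{prop}\label{free}
If $I$ has a block system, then there are regular words $u,v$ of the
same length such that $h([u],[v])\notin I$ for every non-zero
polynomial $h$ in two non-commuting variables.
\end{prop}

\begin{proof}
Let $W$ be the set of words of length $P$ which are not leading words
of elements of $J$. It is a basis of $T_P/J$, and every other word of
length $P$ is congruent modulo $J$ to a combination of smaller words
from $W$. Hence the set $W^k$ of products of $k$ words from $W$ is a
basis of $(T_P/J)^{\otimes k}$, and the image of any word $z$ of
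length $kP$ is a combination of elements of $W^k$ not exceeding $z$.

Let $g$ be a homogeneous polynomial whose leading word is a subword
of some $w\in W^k$. There are words $z',z''$ such that $z'gz''$ has
leading word $w$. By the previous paragraph, $w$ occurs in
$\pi(z'gz'')$ with a non-zero coefficient. Thus $g\notin I$.

Now take $a\ne b$ in $W$, and take $u,v$ from Lemma \ref{regular}.
As $I$ is homogeneous and $|u|=|v|$, we may assume that $h$ is
homogeneous. Different monomials in $[u],[v]$ have different leading
words, namely the corresponding products of $u$ and $v$. So the
leading word of $h([u],[v])$ is one of these products, and it is a
subword of an element of some $W^k$.
\end{proof}

It remains to find block systems. With a view to groups, we allow
the relations to be power series.

\medskip
\noindent{\bf Main Lemma.} {\it Let $R\subset\widehat T$ be a finite
set of non-zero series of finite rank, without constant terms, which
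satisfies \eqref{half}. Then the ideal $I$ of $T$ generated by all
homogeneous components of all elements of $R$ has a block system.}
\medskip

\noindent{\it Deduction of Theorem \ref{lie} from the Main Lemma.}
The algebra $T/I$ is a quotient of $A$. By Proposition \ref{free},
the elements $[u],[v]$ freely generate a free associative algebra in
$T/I$, and hence in $A$. The Lie algebra generated by the free
generators of a free associative algebra is free. Finally, the Lie
algebra with relations $R$ maps onto $A^\sim$, and preimages of free
generators generate a free subalgebra. \hfill$\Box$

\subsection{Proof of the Main Lemma}
For each $f\in R$ fix a representation $(\alpha,M,\beta)$ as in
\eqref{rep}, of size $\rho=\rk f$, and put
$m=\lceil\nu(f)/2\rceil$. We add the subscript $f$ when necessary.
Call the entries of the row $\alpha M^m$ and of the column $M^m\beta$
the {\it halves} of $f$. These are $2\rho$ elements of $T_m$. Let $H$
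be the ideal of $T$ generated by the halves of all $f\in R$, and put
$B=T/H$ and $b_n=\dim B_n$.

\begin{lemma}\label{unbounded}
The sequence $b_n$ is unbounded.
\end{lemma}

\begin{proof}
The Golod--Shafarevich theorem (\cite{GS}, \cite[Theorem 2.1]{E2}),
applied to $B$, says that
$$
\Big(\sum_nb_nt^n\Big)\Big(1-dt+2\sum_{f\in R}\rho_ft^{m_f}\Big)\ge1
$$
coefficientwise. If $b_n$ were bounded, we could substitute the
number $\tau$ from \eqref{half}. The left-hand side would then be
negative.
\end{proof}

Since $R$ is finite, we can choose $P\ge1$ with
$$
b_P\ge2+\sum_{f\in R}\rho_f^2.
$$
Let $J\subset T_P$ be spanned by $H\cap T_P$ and by the entries of all
the matrices $M_f^P$. Then $\dim T_P/J\ge2$.

The space $I\cap T^{(P)}$ is spanned by the elements $z'f_nz''$, where
$f\in R$, $n\ge\nu(f)$, and $z',z''$ are words such that
$|z'|+n+|z''|$ is divisible by $P$. We must show that $\pi$ kills each
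of them. Consider the interval of $n$ positions occupied by $f_n$.

Suppose first that this interval contains a whole block, preceded
inside the interval by $k$ positions. Then
$$
f_n=\sum_{i,j}(\alpha M^k)_i\,(M^P)_{ij}\,(M^{n-k-P}\beta)_j.
$$
In every summand that block is filled by $(M^P)_{ij}\in J$. Hence
$\pi(z'f_nz'')=0$.

Otherwise the interval meets at most two blocks. Since $n\ge2m-1$,
either its first $m$ positions or its last $m$ positions lie in a
single block. Use, respectively, the first or the second of the
expressions
$$
f_n=\sum_i(\alpha M^m)_i\,(M^{n-m}\beta)_i
=\sum_i(\alpha M^{n-m})_i\,(M^m\beta)_i,
$$
and expand the factors of degree $n-m$ into words. In every resulting
summand, the block in question is filled by a half of $f$, multiplied
on both sides by words. This is an element of $H\cap T_P\subset J$.
Again $\pi(z'f_nz'')=0$, and the Main Lemma is proved. \hfill$\Box$

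\subsection{Relations of a single degree}

\begin{proof}[Proof of Theorem \ref{third}]
By Proposition \ref{free}, it suffices to find a block system for the
ideal generated by $R$. If $R$ is empty, take $(1,0)$. Otherwise write
$N=3k+j$ with $0\le j\le2$, so that $k\ge1$, and put $P=2k+j$. We use
two subspaces.

For $f\in R$ and $0\le i\le k$, write $f=\sum z'g_{z',z''}z''$, where
$z'$ and $z''$ run over the words of lengths $i$ and $k-i$, and
$g_{z',z''}\in T_P$. Let $U\subset T_P$ be spanned by all these
$g_{z',z''}$. Let $V\subset T_{2P}$ be spanned by all $z'fz''$, where
$f\in R$ and $|z'|+|z''|=k+j$. Then
\begin{align*}
\dim U+2\dim V&\le|R|\big((k+1)d^k+2(k+j+1)d^{k+j}\big)\\
&\le|R|(N+5)d^{k+j}\le(d^k-1)d^{k+j}\le d^P-2.
\end{align*}
Choose a non-zero linear functional $\varphi$ on $T_P$ which vanishes
on $U$. By the same count, there is a two-dimensional space $\Psi$ of
functionals $\psi$ on $T_P$ with
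$$
\psi(U)=0,\qquad(\varphi\otimes\psi)(V)=0,\qquad
(\psi\otimes\varphi)(V)=0.
$$
Let $J\subset T_{2P}$ be the common kernel of the functionals
$\varphi\otimes\psi$, $\psi\in\Psi$. It has codimension $2$.

To see that $(2P,J)$ is a block system, we must check that every
functional
$\varphi\otimes\psi_1\otimes\dots\otimes\varphi\otimes\psi_n$ with
$\psi_i\in\Psi$ kills every element $z'fz''\in T_{2nP}$ with $f\in R$.
Divide the positions into blocks of length $P$. If $f$ covers a whole
block, we use the vanishing on $U$. If it does not, then $f$ lies
within two consecutive blocks, and we use the vanishing on $V$.
\end{proof}

\section{Applications to groups}

\subsection{Free subgroups}
The Magnus expansion of a word may have infinitely many terms, but
its rank is small.

\begin{lemma}\label{rank}
For $r\in F$ we have $\rk(\mu(r)-1)\le|r|+1$.
\end{lemma}

\begin{proof}
Let $r=s_1\cdots s_l$ with $s_i\in\{y_1^{\pm1},\dots,y_d^{\pm1}\}$, and
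put $\sigma_i=\mu(s_{i+1}\cdots s_l)$ for $0\le i\le l$. Then
$\sigma_l=1$ and
$$
\sigma_{i-1}-\sigma_i=
\begin{cases}
x_j\sigma_i&\text{if }s_i=y_j,\\
-x_j\sigma_{i-1}&\text{if }s_i=y_j^{-1}.
\end{cases}
$$
Summing these equations shows that the column
$\sigma=(\sigma_0,\dots,\sigma_l)$ satisfies $\sigma=\beta+M\sigma$,
where all entries of $\beta$ equal $1$ and $M$ has entries in $T_1$.
So $\sigma=\sum_nM^n\beta$, and $\mu(r)-1=\alpha\sigma$ for
$\alpha=(1,0,\dots,0,-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group} a)]
Let $I$ be the ideal generated by the homogeneous components of the
series $\mu(r)-1$, $r\in R$. By Lemma \ref{rank}, inequality
\eqref{halfgroup} implies \eqref{half} for these series. So $I$ has a
block system. The map $\mu$ induces a homomorphism from $G$ to the
group of units of $\widehat T/\prod_n(I\cap T_n)$. Therefore, if
$w\in F$ is trivial in $G$, then all components of $\mu(w)-1$ lie
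in $I$.

Take $u,v$ from Proposition \ref{free}, of common length $n$. Let
$g_1,g_2\in F$ be the group commutators in $y_1,\dots,y_d$ with the
same bracket arrangements as $[u],[v]$. Then
$$
\mu(g_1)=1+[u]+\cdots,\qquad\mu(g_2)=1+[v]+\cdots,
$$
where the dots stand for terms of degree greater than $n$.

Let $w$ be a non-trivial element of the free group of rank two. The
Magnus map is injective over every field, so the expansion of $w$ is
$1+h+\cdots$, with $h$ a non-zero homogeneous polynomial of some
degree $k\ge1$, followed by terms of higher degree. The component of
degree $kn$ of $\mu(w(g_1,g_2))$ is $h([u],[v])\notin I$. Hence
$w(g_1,g_2)\ne1$ in $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{long}]
The set $R$ is not empty, and this settles the case $d=m=2$. In all
other cases $\tau=m/((m-1)d)$ is less than $1$. If the asserted
inequality failed, the left-hand side of \eqref{halfgroup} would be at
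most
$$
-\frac1{m-1}+\frac1{e(m-1)}\Big(1+\frac1{m-1}\Big)^{m-1}<0,
$$
and the group would contain a free subgroup.
\end{proof}

\noindent{\bf Example.} Fix $d\ge5$ and impose the $n$-Engel relation
$[w_1,w_2,\dots,w_2]=1$ on all pairs of words $w_1,w_2$ of length at
most $l$. There are at most $(2d)^{2l+2}$ relators. They lie in
$\gamma_{n+1}(F)$ and have length less than $3l\cdot2^n$. Since
$\sqrt d>2$, Corollary \ref{long} gives $c>0$ such that the resulting
group contains a free subgroup whenever $n$ is large and $l\le cn$.

\subsection{Linear quotients}
The degree $\nu(r)$ depends only on the characteristic of $\Phi$, so
we now take $\Phi$ to be a prime field. Transcendence degrees are
taken over $\Phi$, and $K$ denotes an algebraically closed extension
of $\Phi$. The next two lemmas use standard arguments.

\begin{lemma}\label{traces}
Let a monoid $\Sigma\subset M_k(K)$ span $M_k(K)$, and suppose that the
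traces of its elements lie in an algebraically closed subfield $K_0$.
Then $\Sigma$ is conjugate to a subset of $M_k(K_0)$.
\end{lemma}

\begin{proof}
Choose a basis of $M_k(K)$ inside $\Sigma$. The trace form is
non-degenerate, so the elements of $\Sigma$ have coordinates in $K_0$.
Thus the $K_0$-span $C$ of $\Sigma$ satisfies $C\otimes_{K_0}K=M_k(K)$.
It follows that $C\cong M_k(K_0)$, and the Skolem--Noether theorem
gives the conjugation.
\end{proof}

\begin{lemma}\label{solvable}
Let $\Gamma\subset\GL_k(K)$ be a virtually solvable group with $d$
generators. Then the eigenvalues of all elements of the ring generated
by $\Gamma$ lie in a subfield of transcendence degree at most $dk$.
\end{lemma}

\begin{proof}
Passing to composition factors, we may assume that $\Gamma$ is
irreducible. By the Lie--Kolchin and Clifford theorems, $\Gamma$ has a
diagonalizable normal subgroup $\Delta$ of finite index, whose
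characters on $K^k$ form a single $\Gamma$-orbit. In particular, these
characters all have the same image in $K^\times$.

Let $\chi$ be one of them and $S$ its stabilizer in $\Gamma$. The index
of $S$ is at most $k$, so $S$ is generated by at most $dk$ elements.
The group $\chi(\Delta)=\Delta/\ker\chi$ is central in $S/\ker\chi$, of
some finite index $q$. The transfer $S/\ker\chi\to\chi(\Delta)$ is the
$q$th power map, so its image contains all $q$th powers of elements of
$\chi(\Delta)$. Hence $\chi(\Delta)$ has torsion-free rank at most
$dk$, and the algebraic closure $K_0$ of $\Phi(\chi(\Delta))$ has
transcendence degree at most $dk$.

Every element of $\Gamma$ has a power in $\Delta$, so its eigenvalues
and its trace lie in $K_0$. By Burnside's theorem $\Gamma$ spans
$M_k(K)$, and Lemma \ref{traces} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group} b)]
Let $I$ be as in part a), with block system $(P,J)$. Fix $n>d^{P+1}$.
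Let $Y,Z$ be $n\times n$ matrices whose entries, together with a
further variable $t$, are algebraically independent. Let $K_1$ be the
field generated by the entries of $Y$ and $Z$, and $K$ the algebraic
closure of $K_1(t)$.

Choose words $a,b$ of length $P$ which are linearly independent modulo
$J$. There is a homomorphism $\theta\colon T^{(P)}\to M_n(K_1)$ which
factors through $\pi$ and has $\theta(a)=Y$ and $\theta(b)=Z$. Let
$E=K_1^n$ be the space of rows. Make
$$
\mathcal E=\bigoplus_{s=0}^{P-1}\mathcal E_s,\qquad
\mathcal E_s=E\otimes_\Phi T_s,
$$
into a right $T$-module as follows. For a word $z$, put
$$
(e\otimes z)x_i=
\begin{cases}
e\otimes zx_i&\text{if }|z|<P-1,\\
e\,\theta(zx_i)\otimes1&\text{if }|z|=P-1.
\end{cases}
$$
Let $\mathcal E'_0=0$, and let
$\mathcal E'_s=\{\xi\in\mathcal E_s:\xi T_{P-s}=0\}$ for $0<s<P$. The
sum $\mathcal E'$ of these spaces is a submodule.

If $g\in I$ is homogeneous and the degree of $zgz''$ is divisible by
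$P$, then $(e\otimes z)gz''=e\,\theta(zgz'')\otimes1=0$. Therefore $I$
annihilates $\mathcal E/\mathcal E'$. This module has dimension at
most $nd^P$ and contains $E$ as a subspace, on which $a$ and $b$ act as
$Y$ and $Z$.

Let $X_i$ be the matrix of $x_i$ on $\mathcal E/\mathcal E'$. The
matrices $1+tX_i$ are invertible over $K_1(t)$. Expanding in powers of
$t$ and using that $I$ acts as zero, we see that they satisfy the
relations $R$. So they generate a quotient $\Gamma$ of $G$.

Suppose that $\Gamma$ is virtually solvable. By Lemma \ref{solvable},
there is an algebraically closed field $K_0\subset K$ with
$\trdeg K_0\le nd^{P+1}$ which contains the eigenvalues of all products
of the matrices $tX_i$. Restricting to $E$, we see that $K_0$ contains
the eigenvalues, and hence the traces, of all words in $t^PY$ and
$t^PZ$. These two matrices have algebraically independent entries, so
they generate $M_n(K)$. By Lemma \ref{traces} they are simultaneously
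conjugate to matrices over $K_0$. The conjugating matrix has $n^2$
entries, so
$$
2n^2\le\trdeg K_0+n^2\le nd^{P+1}+n^2,
$$
contrary to the choice of $n$.

Thus $\Gamma$ is a finitely generated linear group which is not
virtually solvable. By the Tits alternative \cite{T}, it contains a
free subgroup.
\end{proof}

\subsection{Large groups}
In this subsection $\Phi=\mathbb F_p$. For a group $Q$, let $\omega_Q$
be the augmentation ideal of $\mathbb F_p[Q]$ and let
$D_i(Q)=Q\cap(1+\omega_Q^i)$. Thus $\nu(r)\ge N$ means $r\in D_N(F)$.
We use the following classical facts \cite{J}, \cite[Chapters 11,
12]{DDMS}. The subgroups $D_i$ form a central series with elementary
abelian factors, and they are preserved by surjective homomorphisms.
For a finite $p$-group $Q$ one has $\omega_Q^\lambda=0$, where
$$
\lambda=1+(p-1)\sum_ii\,\dim D_i(Q)/D_{i+1}(Q).
$$
The dimension of $D_i(F)/D_{i+1}(F)$ is at least that of the component
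of degree $i$ of the free Lie algebra of rank two, so it grows
exponentially.

\begin{proof}[Proof of Theorem \ref{large}]
We may assume that $R$ is not empty. Put $\Lambda=\sum|r|\ge2$, and let
$k$ be the least integer with $p^k>2\Lambda^2$. Choose a subgroup $F_0$
of index $p^k$ with $D_{j+1}(F)\subset F_0\subset D_j(F)$ for some $j$.
It is normal, and $j=O(\log(k+1))$. For $Q=F/F_0$ we get
$\lambda\le1+(p-1)jk$. Hence, for $c\le1$,
$$
\lambda\le C(\log N+cN),
$$
with $C$ depending only on $p$. The inequality
$2\le\exp(cN/\log N)$ forces $N$ to be large when $c$ is small. So for
sufficiently small $c$ we have $\lambda\le N-1$, that is,
$\omega_Q^{N-1}=0$.

Let $r\in R$, and write $r-1=\sum_i(\partial r/\partial y_i)(y_i-1)$ in
terms of Fox derivatives. The elements $y_i-1$ form a basis of the left
module $\omega_F$, and $r-1\in\omega_F^N$. So
$\partial r/\partial y_i\in\omega_F^{N-1}$, and this element vanishes in
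$\mathbb F_p[Q]$. In the Cayley graph of $Q$, this means that every
path labelled by $r$ is closed and crosses each edge algebraically zero
times modulo $p$. Call these paths, for $r\in R$, {\it relator paths}.

A relator path through a given edge is determined by the relator and by
the position in it at which the edge is crossed. So an edge lies on at
most $\Lambda$ relator paths, and these contain at most $\Lambda^2$
edges altogether. There are $(d-1)p^k+1>2\Lambda^2$ edges outside a
spanning tree. We can therefore choose three of them, one after
another, so that no relator path contains two of the three.

The group $F_0$ is free on the edges outside the tree. Send the three
chosen edges to generators of the three factors of
$\mathbb Z/p*\mathbb Z/p*\mathbb Z/p$, and send all other edges to $1$.
Every relator path is sent to $1$. These paths, joined to the base
point along the tree, normally generate in $F_0$ the normal closure of
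$R$ in $F$. Hence a subgroup of index $p^k$ of our group maps onto
$\mathbb Z/p*\mathbb Z/p*\mathbb Z/p$, which has a non-abelian free
subgroup of finite index. Theorem \ref{large} is proved.
\end{proof}

\end{document}
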